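\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On the Sample Complexity of Overparameterized Gradient Descent in Matrix Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gradient descent on a full-width factorization $UV^T$, started near zero, recovers low-rank matrices without explicit regularization. Existing guarantees need a number of measurements that is quadratic in the rank $r$ and polynomial in the condition number. This paper treats the iteration as a thresholding procedure with a decreasing threshold and compares each iterate directly with the truth. For an $n_1\times n_2$ matrix and a small step size, we show that $O(r(n_1+n_2)\log^2(1/\alpha))$ Gaussian measurements suffice, where the initialization scale $\alpha$ need only be polynomially small. The condition number plays no role. The proof uses only restricted isometry, and it yields an oracle inequality for noisy data. For the symmetric factorization $UU^T$, the same method lowers the exponent of the rank from $2$ to $4/3$.
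\end{abstract}

\section{Introduction}

Models in machine learning often have far more parameters than observations, yet they are fitted by plain gradient descent with no penalty. Matrix sensing is a standard test case for explaining why this works. One observes $m$ linear measurements $y$ of an $n_1\times n_2$ matrix of rank $r$. The unknown is written as $UV^T$, with factors wide enough to represent every matrix, and one iterates
\begin{align}
U\leftarrow U+\eta GV,\qquad V\leftarrow V+\eta G^TU,\qquad G=\cA^*(y-\cA(UV^T)),\label{gd}
\end{align}
updating both factors at once from a starting point of small size $\alpha$. Here $\cA$ is the measurement map and $\eta$ is the step size. When $m<n_1n_2$, the loss has global minimizers arbitrarily far from the truth, so a guarantee must come from the trajectory.

\citet{Gun17} conjectured that such trajectories select the solution of least nuclear norm. This is false in general \citep{LLL21}. Recovery has nevertheless been proved under the restricted isometry property, for $UU^T$ by \citet{LMZ18} and \citet{SS21}, and for $UV^T$ by \citet{SSX23} and \citet{Wind23}. These results require an isometry constant below $r^{-1/2}$ times a negative power of the condition number $\kappa$. With $n=n_1+n_2$, this means at least $r^2n\operatorname{poly}(\kappa)$ Gaussian measurements, whereas nuclear norm minimization needs $O(rn)$ \citep{CP11}. \citet{SZ25} removed the extra factor $r$ for symmetric factors of width exactly $r$ with a spectral initialization. To our knowledge, it has remained open whether the overparameterized iteration \eqref{gd} succeeds with a sample size linear in the rank.

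We show that it does, up to logarithmic factors. Our approach has parallels with the analysis of iterative thresholding by \citet{She16}. That paper does not follow the support of the iterates. It proves a `triangle inequality' between an iterate and a reference point, with a defect caused by nonconvexity, and then lets the curvature of the design absorb the defect. The threshold may decrease along the way. We derive an inequality of this kind for \eqref{gd}. Its defect is caused by noncommutativity, and it is only logarithmic in size. This frees us from following the signal subspace, which is the step that requires spectral norm bounds and costs the factor $r$ in earlier proofs.

Section \ref{sec:bg} sets up the iteration and its connection to thresholding. Section \ref{sec:main} states the error bounds and compares them with the literature. All proofs are in Section \ref{sec:proofs}.\section{Background and Notation}\label{sec:bg}

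\subsection{Factorized gradient descent}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms. The $j$th largest singular value is $\sigma_j(\cdot)$, taken to be zero when $j$ exceeds the dimension. The positive part of a symmetric matrix $S$ is $S_+$, and $[Q,S]=QS-SQ$. Given a linear map $\cA:\mathbb R^{n_1\times n_2}\to\mathbb R^m$ and $y\in\mathbb R^m$, let
\[
l(X)=\tfrac12\|y-\cA X\|_2^2,\qquad G(X)=-\nabla l(X)=\cA^*(y-\cA X).
\]
As is usual, we stack the factors $U\in\mathbb R^{n_1\times d}$ and $V\in\mathbb R^{n_2\times d}$. Put
\[
F=\begin{pmatrix}U\\V\end{pmatrix},\quad J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad \wh Z=\begin{pmatrix}0&Z\\Z^T&0\end{pmatrix}\ \text{ for }Z\in\mathbb R^{n_1\times n_2},
\]
and let $X=UV^T$, $P=FF^T$ and $\bar P=JPJ$. Then $2\wh X=P-\bar P$, and \eqref{gd} reads $F\leftarrow F+\eta\wh GF$. We index the $j$th iterate by the time $t=j\eta$ and interpolate $F_t$ linearly. The value $\eta=0$ stands for the gradient flow $\dot F=\wh GF$.

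The imbalance $B=F^TJF=U^TU-V^TV$ is conserved by the flow \citep{ACH18,DHL18}. Our condition on the starting point is stated in terms of it.

\medskip
\noindent\textsc{Assumption $\mathcal I(\alpha)$} The starting point satisfies $\|F_0\|\le3\alpha$, and $B_0$ has at least $n_1$ eigenvalues in $[\alpha^2,\infty)$.
\medskip

One example is $U_0=\alpha I$, $V_0=0$, with $d=n_1$. Another is the usual random start, in which $F_0$ has independent $N(0,4\alpha^2/d)$ entries, with $d\ge9n$. Indeed, all $n$ singular values of $F_0$ then lie in $[\alpha,3\alpha]$ with probability at least $1-2\exp(-d/72)$ \citep[Corollary 5.35]{Ver12}. On this event $x^TB_0x\ge\alpha^2\|x\|_2^2$ for all $x$ in the row space of $F_0$ with $V_0x=0$, and these $x$ form a subspace of dimension $n_1$.

\subsection{The thresholding viewpoint}

Throughout, $\Lambda=\log(1/\alpha)$. Consider the scalar flow with target $\sigma>0$ and $u_0=v_0=\alpha$. The product $x=uv$ solves $\dot x=2(\sigma-x)x$, so
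\[
x_t=\frac{\sigma}{1+(\sigma\alpha^{-2}-1)\exp(-2\sigma t)};
\]
see \citet{Saxe14} and \citet{Gidel19}. If $\alpha\to0$ with $\theta=\Lambda/t\ne\sigma$ held fixed, then $x_t\to\sigma1_{\sigma>\theta}$. Gradient descent thus resembles hard thresholding at level $\Lambda/t$, and one may hope for a squared error of order $r(\Lambda/t)^2$ whatever the singular values of the truth.

To prove such a bound we use the concave function
\[
f(x)=\log(1+x/\alpha^2),\qquad x\ge0.
\]
It is of order $\Lambda$ on the whole interval $[\alpha,1]$. Applied to eigenvalues, it therefore acts as a count, much like the hard-thresholding penalty $P_H$ in \citet{She16}. An iterate is compared with a reference matrix $X^\circ$ through
\begin{align}
\Phi=\tfrac12\tr P-\ip{\wh{X^\circ}}{f(P)}.\label{Phi}
\end{align}

\section{Main Results}\label{sec:main}

We use $\lesssim$ for an inequality that holds up to a universal constant. The only regularity condition is restricted isometry.

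\medskip
\noindent\textsc{Assumption $\mathcal R(k,\delta)$} Every $Z$ of rank at most $6k$ satisfies
\[
(1-\delta)\|Z\|_F^2\le\|\cA Z\|_2^2\le(1+\delta)\|Z\|_F^2.
\]

\subsection{Sequential error bounds under $\mathcal R$}

\begin{theorem}\label{th:main}
There are universal constants $K,c,\alpha_0>0$ with the following property. Let $1\le r\le\min(n_1,n_2)$, $0<\alpha\le\min(\alpha_0,n^{-8})$, $0\le\eta\le\alpha^3$ and $k=\lceil Kr\Lambda\rceil$. Assume $\mathcal I(\alpha)$ and $\mathcal R(k,\delta)$ with $\delta=\sqrt{r/k}$. Let $X^\circ$ be any matrix with $\rank X^\circ\le r$ and $\|X^\circ\|_F\le1$, and let $\lambda$ satisfy
\[
\max\{\|G(X^\circ)\|,\alpha^{1/4}\}\le\lambda\le\sqrt{c/k}.
\]
Then for all $0<t\le c\Lambda/\lambda$,
\begin{align}
\|X_t-X^\circ\|_F^2\lesssim r(\Lambda/t)^2+r\Lambda\lambda^2\qquad\text{and}\qquad\sigma_k(X_t)\le\alpha.\label{main}
\end{align}
\end{theorem}

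The isometry constant is of order $\Lambda^{-1/2}$. It does not involve the rank, and neither the assumptions nor the bound involve the condition number or any gap in the spectrum. The algorithm does not use $r$.

\begin{remark}
The bound $\|X^\circ\|_F\le1$ only fixes the units, because the iteration is invariant under $(y,F,t,\eta)\mapsto(ay,\sqrt aF,t/a,\eta/a)$. The upper bound on $\lambda$ only excludes cases in which the right side of \eqref{main} is at least a constant.
\end{remark}

\begin{remark}\label{rem:diag}
Suppose that $n_1=n_2=d$, and that $U_0$, $V_0$, $X^\circ$ and the range of $\cA^*$ are diagonal. Then \eqref{gd} is gradient descent for sparse regression with $\beta=u\odot v$. In this case $P$ splits into $2\times2$ blocks, and all decompositions in the proof can be chosen to respect them. Theorem \ref{th:main} therefore holds with $\mathcal R$ imposed only on diagonal matrices, that is, on sparse vectors. \citet{VKR19} need an isometry constant below $r^{-1/2}$ in this model, although their error bound has no extra factor $\Lambda$.
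\end{remark}

\subsection{Oracle inequalities for Gaussian measurements}

Let $(\cA Z)_i=\ip{A_i}{Z}/\sqrt m$, where the $A_i$ are independent matrices with independent standard normal entries. Assume that
\[
y=\cA X^*+\epsilon/\sqrt m,\qquad\|X^*\|_F\le1,
\]
where the $\epsilon_i$ are independent of each other and of $\cA$, centered, and sub-Gaussian with $\psi_2$-norm at most $\sigma$. The matrix $X^*$ is fixed and may have any rank. Let $X_r^*$ be a best rank-$r$ approximation of it.

\begin{corollary}\label{cor:gauss}
Let $r,\alpha,\eta,k,c$ be as in Theorem \ref{th:main}, and assume $\mathcal I(\alpha)$. For a sufficiently large universal constant $C_1$, suppose that $m\ge C_1rn\Lambda^2$ and that
\[
\lambda:=\alpha^{1/4}+\sigma_{r+1}(X^*)+C_1\sqrt{(\sigma^2+\|X^*-X_r^*\|_F^2)\,n/m}
\]
is at most $\sqrt{c/k}$. Then with probability at least $1-4\exp(-n)$, for all $t$ between $c\sqrt\Lambda/\lambda$ and $c\Lambda/\lambda$,
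\[
\|X_t-X^*\|_F^2\lesssim\|X^*-X_r^*\|_F^2+r\Lambda\Big\{\sigma_{r+1}^2(X^*)+\frac{\sigma^2n}{m}+\alpha^{1/2}\Big\}.
\]
\end{corollary}

\begin{remark}
Let $X^*$ have rank $r$. Without noise, the choice $\alpha=\min\{\alpha_0,(\varepsilon/n)^8\}$ gives Frobenius error $O(\varepsilon)$ for any $\varepsilon\in(0,1)$, from
\[
m=O\big(rn\log^2(n/\varepsilon)\big)
\]
measurements. With $\eta=\alpha^3$, the number of iterations is polynomial in $n/\varepsilon$. The sample size is optimal up to the logarithms, since $X^*$ has at least $rn/2$ degrees of freedom. With noise and $\alpha^{1/2}\le\sigma^2n/m$, the squared error is within a factor $O(\Lambda)$ of the minimax rate $rn\sigma^2/m$ \citep{CP11}.
\end{remark}

\subsection{The symmetric factorization}

Now let $\cA$ act on symmetric $n\times n$ matrices, with $\mathcal R$ imposed on such matrices only. Consider $X=UU^T$ and the iteration $U\leftarrow U+\eta G(X)U$ studied by \citet{LMZ18}. There is no imbalance to keep the small eigenvalues of $X$ from collapsing, and our result is weaker.

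\begin{theorem}\label{th:psd}
There are universal constants $K,\alpha_0>0$ with the following property. Let $1\le r\le n$, $0<\alpha\le\min(\alpha_0,n^{-8})$, $0\le\eta\le\alpha^3$ and $k=\lceil Kr\Lambda\rceil$. Let $y=\cA X^*$, where $X^*\succeq0$, $\rank X^*\le r$ and $\|X^*\|_F\le1$. Assume $\alpha^2I\preceq X_0\preceq9\alpha^2I$ and $\mathcal R(k,\delta)$ with $\delta=1/(Kr^{1/6}\Lambda)$. Then every iterate with $0<t\le\alpha^{-1/4}$ satisfies
\[
\|X_t-X^*\|_F\lesssim\sqrt r\,\Lambda/t.
\]
For Gaussian measurements, the assumption on $\cA$ holds with probability at least $1-2\exp(-n)$ once $m\ge C_1r^{4/3}n\Lambda^3$, with $C_1$ universal.
\end{theorem}

We do not know whether the exponent $4/3$ can be lowered to $1$.

We end this section with a comparison to related work.

(i) The closest results are those of \citet{SSX23} and \citet{Wind23} for $UV^T$, and of \citet{LMZ18} and \citet{SS21} for $UU^T$. Noise is treated by \citet{Ding22} and preconditioning by \citet{Xu23}, again with a sample size quadratic in $r$. Our sample sizes are smaller as soon as $r$ or $\kappa$ exceeds a fixed power of $\Lambda$. The earlier results are stronger in other respects. They allow much larger steps and give geometric convergence, and several allow narrow factors and a sample size that does not depend on $\alpha$. We do not obtain these features.

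(ii) \citet{SZ25} and \citet{LH26} need $O(rn\kappa^2)$ Gaussian measurements. Their factors have width $r$, so the low rank is imposed explicitly.

(iii) The function $\Phi$ is a regularized von Neumann relative entropy, a standard potential for matrix mirror descent \citep{TRW05,WR21}. Factorized gradient descent behaves as mirror descent when the measurements commute \citep{Gun17}. Lemma \ref{lem:tri} below bounds the discrepancy when they do not. Using the imbalance to keep a factor nondegenerate is an idea found in \citet{Min21}.

\section{Proofs}\label{sec:proofs}

In this section $C$ denotes universal constants that do not depend on $K$ or $c$. We take $K$ large, then $c$ small, then $\alpha_0$ small. In particular, $6r\le k\le r\Lambda^2$. Put $\zeta=n^2\alpha\le\alpha^{3/4}$. Statements about time derivatives hold for almost every $t$.

Let $\Delta=\cA^*\cA-\mathrm{Id}$. By polarization, $\mathcal R(k,\delta)$ gives
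\begin{align}
|\ip{Z}{\Delta Z'}|\le\delta\|Z\|_F\|Z'\|_F\quad\text{if }\rank Z+\rank Z'\le6k.\label{rip}
\end{align}
Expanding into rank-one terms gives $|\ip{Z}{\Delta Z'}|\le\delta\|Z\|_*\|Z'\|_*$ for all $Z,Z'$. Hence $\|\Delta Z\|_F\le n\|Z\|_F$.

We also use the following \emph{envelope rule}. Suppose that $M_t$ is Lipschitz and $g(t)=\max_Y\ip{Y}{M_t}$, where $Y$ ranges over a compact set. Then $g$ is Lipschitz and $\dot g(t)=\ip{Y}{\dot M_t}$ for every maximizer $Y$ at time $t$. The reason is that $t'\mapsto g(t')-\ip{Y}{M_{t'}}$ has a minimum at $t$.

We start from two elementary facts. For $P\succeq0$, let $p_1\ge p_2\ge\cdots$ be its eigenvalues, with $p_j=0$ for $j>n$. Put $Q_s=P(P+sI)^{-1}$ and $Q=Q_{\alpha^2}$.

\begin{lemma}\label{lem:log}
If $\dot P=HP+PH$ with $H$ symmetric, then the time derivative of $f(P)$ is
\[
\cM(H):=QH+HQ+\int_{\alpha^2}^\infty[Q_s,[Q_s,H]]\,\frac{\rd s}{s}.
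\]
The map $\cM$ is self-adjoint. If $P\succ0$, the time derivative of $\log P$ is $2H+\int_0^\infty[Q_s,[Q_s,H]]\rd s/s$.
\end{lemma}

\begin{lemma}\label{lem:ode}
Let $D\ge0$ be absolutely continuous and $e\ge0$ be continuous on $[0,\tau]$. Suppose that, for some $L,\rho>0$,
\[
\dot D\le-e^2/20+\rho^2,\qquad D\le L(e+\rho),\qquad e(t)^2\le2e(t')^2+\rho^2\ \text{ for }t'\le t.
\]
Then $e(t)\le\max(320L/t,13\rho)$ for $0<t\le\tau$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}

Let $T=c\Lambda/\lambda\le\Lambda\alpha^{-1/4}$, and note that $\zeta\le\lambda^2\le1$. Put $E=X^\circ-X$, $e=\|E\|_F$ and $\xi=G(X^\circ)$. Then
\[
G:=G(X)=E+N,\qquad N=\Delta E+\xi.
\]
Let $\tau$ be the largest time in $[0,T]$ such that
\begin{align}
e\le2,\qquad\|B-B_0\|\le\alpha^2/2,\qquad p_k\le\alpha\label{boot}
\end{align}
hold on $[0,\tau]$. All three inequalities are strict at time zero. We will prove \eqref{main} on $(0,\tau]$ and show that they are still strict at $\tau$, which forces $\tau=T$. Everything below concerns $[0,\tau]$.

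Since $\wh X\preceq P/2$, we have $\sigma_k(X)\le\alpha$. Thus $E=E_1+E_2$ with $\rank E_1\le2k$ and $\|E_2\|\le\alpha$. Apply \eqref{rip} to $E_1$ and the nuclear norm bound to $E_2$. For $\rank Z\le q\le4k$, this gives
\begin{align}
|\ip ZN|\le\nu_q\|Z\|_F,\qquad\nu_q:=\delta e+\sqrt q\,\lambda+2\zeta\le\delta e+3\sqrt q\,\lambda.\label{nu}
\end{align}
We also have the crude bound $\|G\|_F+\|N\|_F\le Cn$.

Write $S=\wh{X^\circ}$ and $P^\circ=2S_+$. Let $\sigma_i$ be the positive eigenvalues of $S$, with orthonormal eigenvectors $w_i$. There are at most $r$ of them, and $S=\sum_i\sigma_i(w_iw_i^T-Jw_iw_i^TJ)$. Put $\Pi^\circ=\sum_iw_iw_i^T$.

The first lemma collects the consequences of a small imbalance and a small step.

\begin{lemma}\label{lem:bal}
Under \eqref{boot} the following hold.
\begin{enumerate}
\item[(a)] $\|P\|\le7$, $\|f(P)\|\le3\Lambda$ and $\|P-P^\circ\|_F\le C(e+\zeta)$.
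\item[(b)] $\|Q_s\bar P\|\le C\alpha^2s^{-1/2}$ for $s>0$, and $\|f(P)\bar P\|\le C\alpha$.
\item[(c)] The upper left $n_1\times n_1$ block of $Q$ is at least $I/24$.
\item[(d)] $\dot F=\wh GF+R$ with $\|R\|_F\le C\alpha^2\zeta$, and the time derivative of $f(P)$ is $\cM(\wh G)+R'$ with $\|R'\|_F\le C\zeta$.
\end{enumerate}
\end{lemma}

The next lemma is our triangle inequality. The term $3\Lambda\nu_{6r}^2$ is the defect.

\begin{lemma}\label{lem:tri}
Under \eqref{boot}, the function $\Phi$ in \eqref{Phi} satisfies
\[
\dot\Phi\le-\tfrac1{12}e^2+4(e+\zeta)\nu_{4k}+3\Lambda\nu_{6r}^2+C\zeta.
\]
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $D=\Phi-\sum_i\min_{x\ge0}\{x/2-\sigma_if(x)\}$. Under \eqref{boot},
\[
0\le D\le C\sqrt r\,\Lambda(e+\zeta).
\]
\end{lemma}

\emph{The error.} Because $\delta^2\Lambda\le1/K$ and $r\Lambda\le k$, Lemma \ref{lem:tri} and \eqref{nu} give
\begin{align}
\dot D\le-e^2/20+Ck\lambda^2.\label{decay}
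\end{align}
Next, $l(X)-l(X^\circ)=\frac12e^2+\frac12\ip EN+\frac12\ip E\xi$. Splitting $E=E_1+E_2$ shows that both inner products are at most $(e+\zeta)\nu_{2k}+C\zeta$ in absolute value. Hence
\[
|l(X)-l(X^\circ)-e^2/2|\le e^2/6+Ck\lambda^2.
\]
The time derivative of $l(X)$ is $-\ip{\wh GF}{\wh GF+R}\le\|R\|_F^2/4$, and $T\|R\|_F^2\le\lambda^2$. It follows that
\begin{align}
e(t)^2\le2e(t')^2+Ck\lambda^2\qquad\text{for }t'\le t.\label{mono}
\end{align}
By \eqref{decay}, \eqref{mono} and Lemma \ref{lem:comp}, Lemma \ref{lem:ode} applies and gives
\begin{align}
e(t)\le C\sqrt r\,\Lambda/t+C\sqrt k\,\lambda.\label{rate}
\end{align}
This proves \eqref{main} on $(0,\tau]$.

\emph{The first two conditions in \eqref{boot}.} We have $e(0)\le1.01$ and $k\lambda^2\le c$, so \eqref{mono} gives $e(\tau)<2$. Since $\wh GJ+J\wh G=0$, we have $\dot B=R^TJF+F^TJR$. Therefore $\|B_\tau-B_0\|\le CT\alpha^2\zeta<\alpha^2/2$.

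\emph{The third condition.} We may assume $k\le n$. Let $\Psi=\sum_{j\le k}f(p_j)$, which is the maximum of $\ip\Pi{f(P)}$ over orthogonal projections $\Pi$ of rank $k$. Choose a maximizer $\Pi$ that commutes with $P$. Then $\cM(\Pi)=2\Pi Q$, and the envelope rule gives
\[
\dot\Psi=2\ip{\Pi Q}{S-\wh X}+2\ip{\Pi Q}{\wh N}+\ip\Pi{R'}.
\]
Since $0\preceq\Pi Q\preceq I$, we have $2\ip{\Pi Q}S\le\tr P^\circ$. By $QP=P-\alpha^2Q$ and Lemma \ref{lem:bal}(b),
\[
2\ip{\Pi Q}{\wh X}=\tr(\Pi QP)-\tr(\Pi Q\bar P)\ge\tr(\Pi P)-Ck\alpha\ge\tr(\Pi^\circ P)-Ck\alpha.
\]
So the first term of $\dot\Psi$ is at most $\tr\{\Pi^\circ(P^\circ-P)\}+Ck\alpha\le C\sqrt r(e+\zeta)+Ck\alpha$. The off-diagonal block of $\Pi Q$ has rank at most $k$ and Frobenius norm at most $\sqrt k$. By \eqref{nu}, the second term is at most $4\sqrt k\,\nu_k$. Using $\delta\sqrt k=\sqrt r$, we obtain
\[
\dot\Psi\le C(\sqrt r\,e+k\lambda).
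\]
Bound $e$ by $2$ for $t\le1$ and by \eqref{rate} afterwards. Since $\log T\le\Lambda$ and $\Psi(0)\le k\log10$,
\[
kf(p_k)\le\Psi\le k\log10+Cr\Lambda^2+Ck\lambda T\le k(\log10+C\Lambda/K+Cc\Lambda)\le k\Lambda/2.
\]
Hence $p_k\le\alpha^{3/2}<\alpha$ at time $\tau$. \qed

\subsection{Proof of Corollary \ref{cor:gauss}}

Let $\mathcal T$ be a set of matrices of unit Frobenius norm, with Gaussian width $w(\mathcal T)$. The matrix deviation inequality \citep{LMPV17} states that, with probability at least $1-2\exp(-n)$,
\[
\sup_{Z\in\mathcal T}\big|\|\cA Z\|_2-1\big|\le C\{w(\mathcal T)+\sqrt n\}/\sqrt m.
\]
For matrices of rank at most $6k$, we have $w(\mathcal T)\le\sqrt{6k}\,\mathbb E\|A_1\|\le\sqrt{12kn}$. Thus $\mathcal R(k,\delta)$ holds with that probability if
\begin{align}
m\ge Ckn/\delta^2.\label{size}
\end{align}
For $\delta^2=r/k$, this follows from $m\ge C_1rn\Lambda^2$.

Take $X^\circ=X_r^*$ and $Z=X^*-X^\circ$. For unit vectors $u$ and $v$,
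\[
u^TG(X^\circ)v=\frac1m\sum_{i=1}^m(u^TA_iv)(\ip{A_i}Z+\epsilon_i).
\]
The summands are independent with mean $u^TZv$, and their $\psi_1$-norms are at most $C(\sigma+\|Z\|_F)$. Apply Bernstein's inequality on a product of $1/4$-nets of the two spheres, which has at most $9^n$ points. Since $m\ge n$, we get $\|G(X^\circ)-Z\|\le C(\sigma+\|Z\|_F)\sqrt{n/m}$ with probability at least $1-2\exp(-n)$. Hence $\|G(X^\circ)\|\le\lambda$.

For the stated times, Theorem \ref{th:main} now gives $\|X_t-X^\circ\|_F^2\lesssim r\Lambda\lambda^2$. The corollary follows because $r\Lambda n/m\le1$. \qed

\subsection{Proof of Theorem \ref{th:psd}}

The last assertion follows from \eqref{size}, applied to symmetric matrices. For the rest, put $P=X$, $E=X^*-P$, $e=\|E\|_F$ and $T=\alpha^{-1/4}$. Let $\sigma_i$ and $w_i$ be the positive eigenvalues of $X^*$ and their eigenvectors, and let $\Pi^\circ=\sum_iw_iw_i^T$.

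Here we interpolate the iterates differently. Between the times $j\eta$ and $(j+1)\eta$, let $\dot U=HU$ with $H=\eta^{-1}\log(I+\eta G(X_{j\eta}))$. This is well defined whenever $e(j\eta)\le2$, and it reproduces the next iterate exactly. For the flow, let $H=G(X)$. In both cases $\dot P=HP+PH$ and $P\succ0$.

The collapse of small eigenvalues is measured by $u(x)=\max\{\log(\alpha^2/x),0\}$ and
\[
h=\Big\{\sum_{j=n-r+1}^nu(p_j)^2\Big\}^{1/2}.
\]
Let $\tau\le T$ be the largest time up to which $e\le2$, $p_k\le\alpha$ and $h\le r^{1/3}\Lambda$. These inequalities are strict at time zero, and we again work on $[0,\tau]$.

We have $\|P\|\le3$ and $\|G(X)\|_F\le Cn$. Within one step, $X$ moves by at most $C\eta n$ in Frobenius norm. Hence $\xi:=H-G(X)$ satisfies $\|\xi\|_F\le C\eta n^2\le\zeta$. Write $H=E+N$ with $N=\Delta E+\xi$. As in \eqref{nu}, every symmetric $Z$ of rank at most $4k$ satisfies
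\[
|\ip ZN|\le\nu\|Z\|_F,\qquad\nu=\delta e+3\zeta,
\]
and $|\ip EN|\le(e+\zeta)\nu+C\zeta$.

\emph{The error.} Let $D=\tr P-\ip{X^*}{\log P}-\sum_i(\sigma_i-\sigma_i\log\sigma_i)$. By Lemma \ref{lem:log},
\[
\dot D=-2\ip EH-\int_0^\infty\ip{Z_s}H\frac{\rd s}s,\qquad Z_s=[Q_s,[Q_s,X^*]].
\]
Put $b_s=\|[Q_s,X^*]\|_F$, and let $\omega_s\le1$ be the difference between the extreme eigenvalues of $Q_s$. Then $\rank Z_s\le3r$ and $\|Z_s\|_F\le\omega_sb_s$. Since $Q_s$ commutes with $P$, we have $\ip{Z_s}E=b_s^2$. Therefore $\ip{Z_s}H\ge b_s^2-\omega_sb_s\nu\ge-\omega_s\nu^2/4$. Moreover,
\[
\int_0^\infty\omega_s\frac{\rd s}s=\log(p_1/p_n)\le\log(3/\alpha^2)+h\le4r^{1/3}\Lambda.
\]
By the choice of $\delta$, it follows that
\[
\dot D\le-2e^2+2|\ip EN|+r^{1/3}\Lambda\nu^2\le-e^2+\alpha^{1/2}.
\]

To bound $D$ itself, write
\[
D=\sum_iw_i^T\phi_i(P)w_i+\tr\{(I-\Pi^\circ)P\},\qquad\phi_i(x)=x-\sigma_i+\sigma_i\log(\sigma_i/x)\ge0.
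\]
If $x\ge\sigma_i/2$, then $\phi_i(x)\le|x-\sigma_i|$. Otherwise $\phi_i(x)\le\sigma_i\log(1/x)$ and $\sigma_i\le2|x-\sigma_i|$. In both cases $\phi_i(x)\le|x-\sigma_i|\{4\Lambda+2u(x)\}$. Note that $(\sigma_iI-P)w_i=Ew_i$ and $\|u(P)\Pi^\circ\|_F\le h$. By the Cauchy--Schwarz inequality, the sum over $i$ is at most $e(4\sqrt r\Lambda+2h)$. The trace term is at most $\|E\|_*\le\sqrt{2k}(e+\zeta)+\zeta$. Thus $0\le D\le C\sqrt r\Lambda(e+\zeta)$.

Finally, $|l(X)-e^2/2|\le e^2/6+C\zeta$. The time derivative of $l(X)$ is $-2\ip{GU}{GU+\xi U}\le C\zeta^2$. So $e(t)^2\le2e(t')^2+\alpha^{1/2}$ for $t'\le t$, and in particular $e(\tau)<2$. Lemma \ref{lem:ode} with $\rho=\alpha^{1/4}$ gives
\[
e(t)\le C\sqrt r\Lambda/t,\qquad\int_0^\tau e\rd t\le C\sqrt r\Lambda^2.
\]

\emph{The remaining conditions.} Suppose $k\le n$, and let $\Psi=\sum_{j\le k}\log(p_j/\alpha^2)$. Let $\Pi$ project onto $k$ leading eigenvectors of $P$. Then $\ip\Pi E\le\tr X^*-\tr(\Pi^\circ P)\le\sqrt r\,e$. The envelope rule and $\delta\sqrt k\le\sqrt r$ give
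\[
\dot\Psi=2\ip\Pi H\le2\sqrt r\,e+2\sqrt k\,\nu\le4\sqrt r\,e+6\sqrt k\,\zeta.
\]
Hence $k\log(p_k/\alpha^2)\le k\log9+Cr\Lambda^2+6\sqrt k\,\zeta T\le k\Lambda/2$, so $p_k<\alpha$.

The quantity $h$ is the maximum of $\ip Y{\log(\alpha^2P^{-1})}$ over $Y\succeq0$ with $\rank Y\le r$ and $\|Y\|_F\le1$. Some maximizer commutes with $P$ and is supported on the eigenvectors with $p_j\le\alpha^2$. For this $Y$,
\[
\dot h=-2\ip YH=-2\ip Y{X^*}+2\ip YP-2\ip YN\le2\sqrt r\,\alpha^2+2\nu.
\]
Since $h(0)=0$, we get $h\le C\delta\sqrt r\Lambda^2+C\zeta T\le(C/K)r^{1/3}\Lambda+1<r^{1/3}\Lambda$. All three conditions are strict at $\tau$, so $\tau=T$. \qed

\subsection{Proofs of Lemmas}

\subsubsection{Proof of Lemma \ref{lem:log}}

We have $f(P)=\int_{\alpha^2}^\infty Q_s\rd s/s$ and $\dot Q_s=s(P+sI)^{-1}\dot P(P+sI)^{-1}$. Substituting $\dot P=HP+PH$ gives
\begin{align*}
\dot Q_s&=Q_sH+HQ_s-2Q_sHQ_s\\
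&=Q_s(I-Q_s)H+HQ_s(I-Q_s)+[Q_s,[Q_s,H]].
\end{align*}
Now integrate, using $\int_{\alpha^2}^\infty Q_s(I-Q_s)\rd s/s=Q$. The map $H\mapsto[Q_s,H]$ is self-adjoint for the Frobenius inner product, and hence so is $\cM$. The formula for $\log P$ follows by letting the lower limit of integration tend to zero. \qed

\subsubsection{Proof of Lemma \ref{lem:ode}}

Suppose that $e(t)\ge13\rho$. Then $e(t')^2\ge e(t)^2/4\ge40\rho^2$ for all $t'\le t$. On $[0,t]$ we therefore have $\dot D\le-e^2/40$ and $D\le2Le$, so $\dot D\le-D^2/(160L^2)$. This gives $D(t/2)\le320L^2/t$. On the other hand,
\[
D(t/2)\ge\frac1{40}\int_{t/2}^te(t')^2\rd t'\ge\frac{t\,e(t)^2}{320}.
\]
Hence $e(t)\le320L/t$. \qed

\subsubsection{Proof of Lemma \ref{lem:bal}}

By $\mathcal I(\alpha)$ and \eqref{boot}, $\|B\|\le10\alpha^2$ and $B$ has at least $n_1$ eigenvalues in $[\alpha^2/2,\infty)$. We will use the identity $P\bar P=FBF^TJ$.

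(a) The matrix $(P+\bar P)^2-4\wh X^2=2(P\bar P+\bar PP)$ has norm at most $4\|P\|\|B\|$. For positive semidefinite matrices, $\|M^{1/2}-M'^{1/2}\|\le\|M-M'\|^{1/2}$ \citep[Theorem X.1.1]{Bha97}. Together with $P-\bar P=2\wh X$, this gives
\[
\|P-2\wh X_+\|\le(\|P\|\|B\|)^{1/2}.
\]
Since $\|X\|\le3$, we obtain $\|P\|\le7$ and then $\|f(P)\|\le3\Lambda$. Projection onto the positive semidefinite cone is nonexpansive in Frobenius norm, so $\|P-P^\circ\|_F\le2\|\wh E\|_F+C\sqrt n\,\alpha$.

(b) We have $Q_s\bar P=(P+sI)^{-1}FBF^TJ$ and $\|(P+sI)^{-1}F\|\le s^{-1/2}/2$. This proves the first bound. Integrating it against $\rd s/s$ over $[\alpha^2,\infty)$ proves the second.

(c) The block equals $U(F^TF+\alpha^2I)^{-1}U^T$, and $F^TF=2U^TU-B$. It is therefore at least
\[
U(2U^TU+11\alpha^2I)^{-1}U^T=UU^T(2UU^T+11\alpha^2I)^{-1}.
\]
Since $U^TU\succeq B$, we have $UU^T\succeq\alpha^2I/2$, and the claim follows.

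(d) For the flow, $R=0$. Otherwise let $t'\le t$ be the time of the latest iterate, so that $R=\wh G_{t'}F_{t'}-\wh G_tF_t$. Between $t'$ and $t$, both $F$ and $X$ change by at most $C\eta n$ in Frobenius norm, and $G$ changes by at most $C\eta n^2$. Hence $\|R\|_F\le C\eta n^2\le C\alpha^2\zeta$. The resulting extra term in the derivative of $f(P)$ is
\[
R'=\int_{\alpha^2}^\infty(P+sI)^{-1}(RF^T+FR^T)(P+sI)^{-1}\rd s,
\]
and $\|R'\|_F\le C\alpha^{-2}\|R\|_F\le C\zeta$. \qed

\subsubsection{Proof of Lemma \ref{lem:tri}}

By Lemma \ref{lem:bal}(d) and the self-adjointness of $\cM$,
\[
\dot\Phi\le\ip{P-\cM(S)}{\wh G}+C\zeta.
\]
We have $Q\wh X+\wh XQ=P-\alpha^2Q-(Q\bar P+\bar PQ)/2$. By Lemma \ref{lem:bal}(b), this differs from $P$ by at most $C\alpha$ in spectral norm. Since $S=\wh E+\wh X$ and $\|\wh G\|_*\le Cn^{3/2}$,
\begin{align}
\dot\Phi\le-\ip{Q\wh E+\wh EQ}{\wh G}-\int_{\alpha^2}^\infty\ip{Z_s}{\wh G}\frac{\rd s}s+C\zeta,\label{split}
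\end{align}
where $Z_s=[Q_s,[Q_s,S]]$.

Let $\Gamma_1$ and $\Gamma_2$ be the diagonal blocks of $Q$. Both lie between $0$ and $I$, and $\Gamma_1\succeq I/24$. The matrix $\Gamma_1E_1+E_1\Gamma_2$ has rank at most $4k$ and Frobenius norm at most $2(e+\zeta)$. Also $\|E_2\|_F\|N\|_F\le C\zeta$. Hence \eqref{nu} gives
\begin{align}
\ip{Q\wh E+\wh EQ}{\wh G}=2\ip{\Gamma_1E+E\Gamma_2}{E+N}\ge\tfrac1{12}e^2-4(e+\zeta)\nu_{4k}-C\zeta.\label{first}
\end{align}

Now put $b_s=\|[Q_s,S]\|_F$ and $\gamma_s=\|[Q_s,\bar P]\|_F/2\le C\sqrt n\,\alpha^2s^{-1/2}$. Because $Q_s$ commutes with $P$, we have $[Q_s,\wh E]=[Q_s,S]+[Q_s,\bar P]/2$. Thus
\[
\ip{Z_s}{\wh E}=\ip{[Q_s,S]}{[Q_s,\wh E]}\ge b_s^2-\gamma_sb_s.
\]
The matrix $Z_s=Q_s^2S-2Q_sSQ_s+SQ_s^2$ is symmetric and has rank at most $6r$. The eigenvalues of $Q_s$ lie in $[0,\|Q_s\|]$, so $\|Z_s\|_F\le\|Q_s\|b_s$. Applying \eqref{nu} to the off-diagonal block of $Z_s$ gives $|\ip{Z_s}{\wh N}|\le\sqrt2\|Q_s\|b_s\nu_{6r}$. Minimizing over $b_s$, we find
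\[
\ip{Z_s}{\wh G}\ge-\tfrac14\big(\gamma_s+\sqrt2\|Q_s\|\nu_{6r}\big)^2\ge-\gamma_s^2/2-\|Q_s\|\nu_{6r}^2.
\]
Finally, $\int_{\alpha^2}^\infty\gamma_s^2\rd s/s\le Cn\alpha^2$ and $\int_{\alpha^2}^\infty\|Q_s\|\rd s/s=f(\|P\|)\le3\Lambda$. Substituting these bounds and \eqref{first} into \eqref{split} proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:comp}}

Let $\phi_i(x)$ be $x/2-\sigma_if(x)$ minus its minimum over $x\ge0$. Then
\[
D=\sum_iw_i^T\phi_i(P)w_i+\tfrac12\tr\{(I-\Pi^\circ)P\}+\sum_i\sigma_iw_i^TJf(P)Jw_i.
\]
All three terms are nonnegative. We bound them in turn.

The minimum defining $\phi_i$ is attained at $x_i=(2\sigma_i-\alpha^2)_+$, and $\phi_i'(x)=1/2-\sigma_i/(x+\alpha^2)$. If $x\ge x_i$, then $\phi_i(x)\le(x-x_i)/2$. If $\sigma_i\le x<x_i$, then $\phi_i(x)\le x_i-x$. If $x<\min(\sigma_i,x_i)$, then $\phi_i(x)\le\sigma_if(2\sigma_i)\le3\Lambda(2\sigma_i-x)$. In every case
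\[
\phi_i(x)\le3\Lambda|x-2\sigma_i|+\alpha^2.
\]
Since $(P-2\sigma_iI)w_i=(P-P^\circ)w_i$, the first term is at most $3\Lambda\sqrt r\|P-P^\circ\|_F+r\alpha^2$.

The second term is at most $\|P-P^\circ\|_*$, because $(I-\Pi^\circ)P^\circ=0$. By \eqref{boot}, $P-P^\circ$ is a matrix of rank at most $2k$ plus a matrix of spectral norm at most $\alpha$. Hence
\[
\|P-P^\circ\|_*\le\sqrt{2k}\,(\|P-P^\circ\|_F+\zeta)+\zeta.
\]

For the third term, write $2\sigma_iJw_i=J(P^\circ-P)w_i+\bar PJw_i$. By Lemma \ref{lem:bal}(a) and (b),
\[
2\sigma_iw_i^TJf(P)Jw_i\le3\Lambda\|(P^\circ-P)w_i\|_2+C\alpha.
\]
The sum over $i$ is at most $3\Lambda\sqrt r\|P-P^\circ\|_F+Cr\alpha$.

The lemma now follows from $k\le r\Lambda^2$ and $\|P-P^\circ\|_F\le C(e+\zeta)$. \qed

\end{document}
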